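# Sharp limits and optimal tests for dynamic borrowing of exchangeable historical control data

Claude

*Autonomous unpublished manuscript*

## Abstract

Hierarchical and clustering methods gain power by borrowing historical controls, but their type I error rate can be inflated when the model for between-trial heterogeneity is wrong. We determine what can be gained when the trials are only assumed to be exchangeable and the average type I error rate must be controlled for every between-trial distribution. In any outcome model, $K$ historical controls can do no more than multiply the significance level by $(K+1)^{K+1}/K^K$, and this constant is sharp. For binary outcomes, we give two tests with finite-sample error control. The first averages Fisher-type $p$-values over trials of equal size and is the most powerful similar test at every homogeneous alternative. The second uses the Dirichlet process mixture and allows arbitrary trial sizes. Up to a polynomial factor in the level, it matches every competing test at every between-trial distribution and every treatment effect. We then find the optimal sample size as the level tends to zero. For normal outcomes and any fixed historical design, we obtain the exact limiting number of participants saved. For many clustered binary trials, we obtain the complete first-order phase diagram. Until the efficiency of an oracle is reached, large historical trials multiply the level by about $K$ and small ones by about $\sqrt K$. Trials with fewer participants than twice the number of clusters give no first-order gain.

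## 1 Introduction

Historical controls are attractive when a randomized trial is difficult to recruit, as in rare diseases. Since Pocock (1976), the central concern has been that earlier control groups may differ from the current one for reasons that were never measured. The meta-analytic predictive (MAP) approach treats the trial-specific parameters as exchangeable and normally distributed (Neuenschwander et al., 2010). Robust and semiparametric versions relax the normal assumption (Schmidli et al., 2014; Hupf et al., 2021).

Ohigashi et al. (2024) cluster the trials with a Dirichlet process mixture (DPM), so that homogeneous controls are borrowed and heterogeneous ones are set aside. Their simulations show substantial gains in power. They also show the risk: with exchangeable but continuous heterogeneity, the DPM had a type I error rate of 12.95% at a nominal 2.5% in their individual participant data setting. Their theorems concern consistency, and leave open how much of the gain is compatible with error control.

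Two answers are known at opposite extremes. If the error rate must be controlled at every parameter value, borrowing cannot improve on a uniformly most powerful test (Kopp-Schneider et al., 2020). If it is averaged over a specified design prior, gains are possible (Best et al., 2025). Fontana and Held (2026) derive the corresponding sample sizes and show how error control deteriorates when the design prior is wrong. In a related large-scale setting, Ignatiadis and Ma (2025) place a Dirichlet process prior on nuisance parameters and obtain asymptotic calibration.

In this study, we require finite-sample control of the average type I error rate for **every** between-trial distribution. We bound the gain over all such tests, construct optimal tests, and determine the smallest possible sample size. To our knowledge, these are the first sharp sample size results for borrowing under exchangeability alone.

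Several tools come from other areas. Exchangeability of groups underlies hierarchical conformal prediction (Dunn et al., 2023; Lee et al., 2023; Dobriban and Yu, 2023). The constant in Theorem 1 occurs in Vovk's (2025) study of prediction from independent and identically distributed data. Other borrowed ideas are credited where they are used.

## 2 Methods

### 2.1 Exchangeable model for historical control borrowing

Let $\theta_0$ be the parameter of the current control and $\theta_1,\dots,\theta_K$ those of the historical controls. We assume
$$\theta_0,\theta_1,\dots,\theta_K\overset{\text{i.i.d.}}{\sim}G,$$
where $G$ is unknown and unrestricted. Let $\theta_T$ be the parameter of the current treatment arm. Given the parameters, the data from different arms are independent, and each arm's distribution depends only on its own parameter and size.

The historical data are $Y=(Y_1,\dots,Y_K)$, from trials of sizes $m_1,\dots,m_K$. The current data are $X=(X_C,X_T)$, from arms of sizes $n_C$ and $n_T$, and $n=n_C+n_T$. The null hypothesis is that $\theta_T=g(\theta_0)$ for some measurable $g$ with $g(\theta)\le\theta$.

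A possibly randomized test $\varphi(X,Y)\in[0,1]$ is **valid at level $\alpha$** if
$$\mathrm E\,\varphi(X,Y)\le\alpha\quad\text{for every }G\text{ and every such }g.$$
The expectation includes the parameters and the historical data. Validity is preserved by averaging over $G$, so it covers the normal hierarchical model and the DPM with any hyperpriors. A finitely supported $G$ represents the clustered situation that Ohigashi et al. call *potential irrelevance*.

For binary outcomes, the parameters are response rates and the data are numbers of responders. We write $b(y;m,\theta)$ for the binomial probability function.

### 2.2 Averaged Fisher test for historical control borrowing

Suppose that the outcome is binary and $m_k=n$ for every $k$. This is the binary simulation design of Ohigashi et al. Larger historical trials can be reduced to size $n$ by a single random subsample.

Put $S_0=X_C+X_T$ and $S_k=Y_k$. Let $T(x;s)$ be the probability of at least $x$ responders when $n_T$ participants are drawn without replacement from $n$ participants of whom $s$ responded. Define
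$$\bar p=\frac1{K+1}\sum_{j=0}^K T(X_T;S_j).\tag{1}$$
The term $j=0$ is Fisher's one-sided $p$-value. Each other term measures how easily a historical control group could have matched the treatment arm.

The randomized version $\tilde p\le\bar p$ replaces each term by $UT(X_T;S_j)+(1-U)T(X_T+1;S_j)$, with a common $U\sim\mathrm{Unif}(0,1)$.

### 2.3 DPM test for historical control borrowing

Now let the binary trials have arbitrary sizes. For a candidate between-trial distribution $H$, put
$$f_{H,k}(y_k)=\int b(y_k;m_k,\theta)\,dH(\theta),\qquad f_H(y)=\prod_{k=1}^K f_{H,k}(y_k).$$
Let $f_{\rm DP}(y)$ be the average of $f_H(y)$ over $H\sim\mathrm{DP}(M,G_0)$, that is, the DPM marginal likelihood. We assume that $G_0$ has a density bounded below by some $\gamma>0$ on $(0,1)$, as $\mathrm{Beta}(0.5,0.5)$ does.

Define
$$\mathcal C(y)=\Big\{H:f_H(y)\ge\frac\alpha2f_{\rm DP}(y)\Big\},\qquad 
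\ell_x(\theta)=\max_{0\le v\le\theta}b(x_C;n_C,\theta)\,b(x_T;n_T,v).$$
With $N_X=(n_C+1)(n_T+1)$, the **DPM test** $\psi$ rejects when
$$\sup_{H\in\mathcal C(Y)}\int\ell_X\,dH\le\frac{\alpha}{2N_X}.\tag{2}$$
Thus it rejects when no between-trial distribution compatible with the historical data makes the current result plausible under the null hypothesis.

The construction combines a mixture-likelihood confidence set (Robbins, 1970), maximization over that set (Berger and Boos, 1994), and the counting argument of Hoeffding (1965). Since $\log f_H$ is concave in $H$, the maximization in (2) is a convex program.

### 2.4 Statistical properties

All proofs are in the Supplementary materials. First, the number of historical trials limits the gain, however large and homogeneous they are. Let
$$c_K=\frac{(K+1)^{K+1}}{K^K}<e(K+1).$$

**Theorem 1.** *In any outcome model, let $\varphi$ be valid at level $\alpha$ and fix $G$. The test $\bar\varphi(x)=\mathrm E_G\,\varphi(x,Y)$ uses only the current data and has type I error rate at most $c_K\alpha$ at every fixed $\theta_T\le\theta_0$. At every $(\theta_0,\theta_T)$, it has the same power as $\varphi$ with historical controls generated from $G$.*

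Theorem 4 will show that $c_K$ cannot be reduced. Second, the optimality of Fisher's test (Tocher, 1950) extends to exchangeable trials. Call a test *similar* if it rejects with probability exactly $\alpha$ for every $G$ when $\theta_T=\theta_0$.

**Theorem 2.** *For binary outcomes with $m_k=n$, the tests $\{\bar p\le\alpha\}$ and $\{\tilde p\le\alpha\}$ are valid at level $\alpha$. The latter is similar. It is most powerful among similar tests simultaneously at all alternatives $G=\delta_p$, $\theta_T=q$ with $0<p<q<1$.*

Third, one test is nearly optimal for all between-trial distributions. Let $m=\max_k m_k$ and $N=n+\sum_k m_k$.

**Theorem 3.** *The DPM test $\psi$ is valid at level $\alpha$. There is a constant $C$, depending only on $M$ and $\gamma$, with the following property. For $\eta\in(0,1)$, put*
$$\Lambda=CN_X\eta^{-3}\Big\{m\log(N+1)+\log\frac1{\alpha\eta}\Big\}.$$
*If $\varphi$ is any test valid at level $\alpha/\Lambda$, then*
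$$\mathrm E_G\,\psi(x,Y)\ge \mathrm E_G\,\varphi(x,Y)-\eta\qquad\text{for every }G\text{ and every }x.$$

The comparison holds for each current outcome $x$, so it holds for the power at every treatment effect. The competitor may be designed for the true $G$ and the true effect. No separation, smoothness, or bound on the number of clusters is needed. The factor $\Lambda$ is large in small trials, but it is negligible on the scale of Section 3.2.

## 3 Sample size study

Let $\rho_C,\rho_T\in(0,1)$ be the allocation fractions, with $\rho_C+\rho_T=1$. We consider a fixed treatment effect and let $\alpha\to0$.

### 3.1 For a fixed number of historical controls

#### 3.1.1 Settings

The outcomes are normal with known variance, scaled to one:
$$Y_k\sim \mathrm N(\theta_k,1/m_k),\quad X_C\sim \mathrm N\big(\theta_0,1/(n\rho_C)\big),\quad X_T\sim \mathrm N\big(\theta_T,1/(n\rho_T)\big).$$
We fix $K$ and $m_1,\dots,m_K$, and treat $n$ as continuous. Power is evaluated at $\theta_T=\theta_0+\Delta$, where $\Delta>0$, and averaged over a design distribution. In that distribution, $G$ may be fixed or drawn from any prior, including a Dirichlet process.

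Fix $\beta\in(0,1)$. Let $n^*(\alpha)$ be the infimum of the sample sizes at which some valid test has power at least $1-\beta$. Without borrowing, the required size is
$$n_0(\alpha)=\frac{(z_\alpha+z_\beta)^2}{2I},\qquad I=\frac{\rho_C\rho_T\Delta^2}2,$$
where $z_\alpha$ is the upper $\alpha$ quantile of the standard normal distribution.

Let $P_H$ be the law of $(\theta_0,Y)$ under the between-trial distribution $H$, and let $P_\Pi=\int P_H\,d\Pi(H)$. Let $Q$ be the law of $(\theta_0+\rho_T\Delta,Y)$ under the design distribution. Define
$$V=\inf_\Pi\mathrm{KL}(Q\,\|\,P_\Pi).$$

#### 3.1.2 Results

**Theorem 4.** *We have $0\le V\le\log c_K$, and*
$$\lim_{\alpha\to0}\{n_0(\alpha)-n^*(\alpha)\}=\frac VI.$$
*For a fixed $G$, let $G^+$ be its translate by $\rho_T\Delta$. Then:*

1. *If $G$ and $G^+$ are mutually singular, $V\to\log c_K$ as $\min_km_k\to\infty$.*
2. *If the historical trials have a fixed common size, $V\to\mathrm{KL}(G^+\|G)$ as $K\to\infty$.*

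The ratio $V/I$ is therefore an effective historical sample size with an operational meaning: it is the number of participants that the best valid test saves.

Part 1 covers potential irrelevance, unless two cluster means differ by exactly $\rho_T\Delta$. Since $n_0(\alpha)-n_0(c\alpha)\to(\log c)/I$, it also proves that Theorem 1 is sharp.

For a normal $G$ with variance $\tau^2$, part 2 gives $V/I\to\rho_T/(\rho_C\tau^2)$. With equal allocation this is $1/\tau^2$, the sample size of the limiting MAP prior. With enough trials, that saving does not require assuming normality of $G$.

### 3.2 For a growing number of historical controls

#### 3.2.1 Settings

The outcomes are binary, $G$ has exactly $r$ atoms $p_1,\dots,p_r\in(0,1)$, and every historical trial has size $m$. Power is evaluated at $\theta_0=p$ and $\theta_T=q$, where $p$ is an atom and $p<q<1$.

Put $a=\log(1/\alpha)$. Suppose that $n_C/n\to\rho_C$ and
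$$\frac na\to\nu\in(0,\infty),\qquad\frac{\log K}a\to\kappa\in[0,\infty),\qquad\frac ma\to\mu\in[0,\infty],\qquad\log m=o(a).$$
Along the sequence, either $m<2r$ throughout or $m\ge2r$ throughout.

Let $D(s\|u)$ be the Kullback–Leibler divergence between Bernoulli distributions. Define
$$D_G(s)=\min_iD(s\|p_i),\qquad J(u)=\rho_CD(p\|u)+\rho_TD\big(q\,\|\min(u,q)\big).$$
Here $I=\min_uJ(u)>0$, and the minimum is attained at $\rho_Cp+\rho_Tq$. Without borrowing, the required sample size is asymptotically $a/I$.

Set $c(u)=0$ if $u$ is an atom of $G$ or if $m<2r$. Otherwise, set $c(u)=\kappa$ when $\mu=\infty$, and for finite $\mu$ set
$$c(u)=\max_{0\le s\le1}\left[\min\Big\{\kappa,\frac{\kappa+\mu D_G(s)}2\Big\}-\mu D(s\|u)\right].\tag{3}$$
On the exponential scale, $e^{-ac(u)}$ is the largest fraction of trials with a rate near $u$ that the historical data can conceal. Formula (3) has the form of a sparse-mixture detection boundary (Ingster, 1997; Donoho and Jin, 2004; Cai and Wu, 2014). Here we must also exclude concealment by arbitrary changes to the rest of $G$.

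#### 3.2.2 Results

**Theorem 5.** *Let*
$$\nu^*=\sup_{0<u<1}\frac{1-c(u)}{J(u)}.$$
*If $\nu<\nu^*$, the power of every sequence of valid tests tends to zero. If $\nu>\nu^*$, the power of the DPM test tends to one.*

The DPM test attains this threshold without knowing $r$, $G$, $p$, or $q$. Put $J_G=\min_iJ(p_i)$. An oracle that needs error control only at the true $G$ requires asymptotically $a/J_G$ participants. Table 1 gives three cases of Theorem 5, and (3) interpolates between the last two.

**Table 1.** Limiting ratio of the optimal sample size to that without borrowing.

| Size of each historical trial | Ratio |
|---|---|
| $m<2r$ | $1$ |
| $m\ge2r$ and $m/a\to0$ | $\max\{I/J_G,\ 1-\kappa/2\}$ |
| $m/a\to\infty$ | $\max\{I/J_G,\ 1-\kappa\}$ |

Thus about $K^2$ small trials are needed to replace $K$ large ones.

The position of the heterogeneous controls also matters. Clusters with rates below $p$ do not change $J_G$, whereas a cluster at $\rho_Cp+\rho_Tq$ removes the entire first-order gain for every valid test. Ohigashi et al. use $p=0.5$, $q=0.7452$, and $\rho_C=1/3$. These values give $I/J_G\approx0.35$, with or without their heterogeneous cluster at $0.2$. The least favorable cluster would be at about $0.66$.

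## 4 Case study

We illustrate (1) with the ankylosing spondylitis trial of Baeten et al. (2013), using the counts reported by Ohigashi et al. There was 1 responder among 6 controls and there were 14 among 23 treated participants. Fisher's $p$-value is
$$T(14;15)=\frac{\binom{14}6+15\binom{14}5}{\binom{29}6}\approx0.0695.$$

Seven historical trials have at least 29 participants and can be subsampled. Four have fewer than 14 responders in total, so they contribute zero to (1). In the other three, a subsample has 6.2, 10.8, and 8.1 responders on average. Whenever these three subsamples each have at most 13 responders,
$$\bar p\approx0.0695/8\approx0.0087.$$

Ohigashi et al. also analyze a modified dataset in which one historical trial has 31 responders out of 51. A subsample then has 17.6 responders on average. With 16 or more, $\bar p\ge\{T(14;15)+T(14;16)\}/8>0.037$, and the test does not reject at 2.5%. Under exchangeability, a placebo group that matches the treatment arm is evidence that the current result could occur without a treatment effect.

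## 5 Discussion

Exchangeability alone permits gains from historical controls with finite-sample error control. The number of historical trials sets a sharp ceiling on these gains, and their sizes and clustering determine how much of it is reached. With many clustered trials, the DPM attains the optimal first-order sample size when it is used to construct a confidence set for the between-trial distribution.

The guarantee is an average over exchangeable trials and does not hold conditionally on the historical data. It also does not cover a current trial that differs systematically from its predecessors. If $\theta_0$ is instead drawn independently from a distribution bounded by $\Gamma G$, a valid test has type I error rate at most $\Gamma\alpha$. Without any exchangeability, the averaged Fisher test still has error rate at most $(K+1)\alpha$.

Theorems 1–3 hold in finite samples, but the optimality statement in Theorem 3 is informative only when $K$ is large. For a few historical trials, (1) is the more practical procedure. Theorems 4 and 5 are limits as $\alpha\to0$ and may overstate the saving at conventional levels. We have not evaluated their finite-sample accuracy. Reducing $\Lambda$ and extending the optimal tests to covariates and time-to-event outcomes remain open.

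## Supplementary materials: Proofs of the theorems

### S1 Proof of Theorem 1

Fix $\theta'\le\theta$. Put $\epsilon=1/(K+1)$ and $H=(1-\epsilon)G+\epsilon\delta_\theta$. Let $g(\theta)=\theta'$, with $g$ the identity elsewhere. As measures,
$$H^{\otimes(K+1)}\ge\epsilon(1-\epsilon)^K\,\delta_\theta\otimes G^{\otimes K}=c_K^{-1}\,\delta_\theta\otimes G^{\otimes K}.$$
Validity at $(H,g)$ gives $\alpha\ge c_K^{-1}\mathrm E_{\theta,\theta'}\bar\varphi(X)$. The equality of powers follows from Fubini's theorem. ∎

### S2 Proof of Theorem 2

When $\theta_T=\theta_0$, the totals $S_0,\dots,S_K$ are i.i.d. Given their multiset, $S_0$ is a uniformly chosen entry. Given all the totals, $X_T$ is hypergeometric with upper tail $T(\cdot\,;S_0)$. Hence (1) is the conditional upper tail given the multiset, and $\tilde p$ is conditionally uniform.

Increasing $X_T$ by one, with $X_C$ and $Y$ fixed, cannot increase $\tilde p$. Indeed, $T(x+1;s)\le T(x;s)$ and $T(x+1;s+1)\le T(x;s)$. A monotone coupling of binomial variables now gives validity when $\theta_T\le\theta_0$. Validity of $\bar p$ follows from $\bar p\ge\tilde p$.

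As $G$ varies, the probability vector of $S_j$ ranges over the convex hull of the binomial probability vectors. This set has nonempty interior in the simplex, because the $n+1$ Bernstein polynomials are linearly independent. The multinomial counts of the $S_j$ are therefore complete: a homogeneous polynomial that vanishes on an open subset of the simplex is zero. The conditional law of the data given these counts does not depend on $G$, so every similar test has conditional size $\alpha$.

The likelihood ratio of $(G=\delta_p,\theta_T=q)$ to $(G=\delta_p,\theta_T=p)$ is an increasing function of $X_T$ alone. The Neyman–Pearson lemma, applied given the multiset, proves optimality. ∎

### S3 Proof of Theorem 3

For a fixed $G$, write $h_k^2(H)=\sum_y\{f_{H,k}(y)^{1/2}-f_{G,k}(y)^{1/2}\}^2$. This is convex in $H$, and the standard Hellinger inequalities give
$$\mathrm{TV}(f_H,f_G)\le\Big\{\sum_kh_k^2(H)\Big\}^{1/2}.\tag{4}$$

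**Lemma 1.** *Let $L=C_1\{m\log(N+1)+\log(1/(\alpha\eta))\}\ge1$, for a sufficiently large $C_1=C_1(M,\gamma)$. Under any $G$, the following holds with probability at least $1-\eta$. For every $H\in\mathcal C(Y)$ and every $x$, there is an $H'$ such that*
$$\sum_kh_k^2(H')\le L,\qquad\int\ell_x\,dH\le e\int\ell_x\,dH'.$$

*Proof.* Fix any $H$ and $x$, and put $j=m+2$ and $\epsilon=1/(N+1)$. By Carathéodory's theorem, some $\sum_{i=1}^j\pi_i\delta_{t_i}$ gives the same integrals as $H$ to $\theta,\dots,\theta^m$ and $\ell_x$. It therefore has the same likelihood $f_H$.

In the stick-breaking representation $H'=\sum_iw_i\delta_{\theta_i^\star}$ of the Dirichlet process, let $\mathcal U$ be the event that, for all $i\le j$,
$$0\le\theta_i^\star-(1-\epsilon)t_i\le\epsilon,\qquad0\le w_i-(1-\epsilon)\pi_i\le\frac\epsilon{2j}.$$
With $R_i=1-w_1-\dots-w_i$, the first $j$ weights have joint density
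$$M^jR_j^{M-1}\Big/\prod_{i<j}R_i\ \ge\ M^jR_j^M.$$
On $\mathcal U$ we have $R_j\ge\epsilon/2$. Consequently
$$\Pr(\mathcal U)\ge(\gamma\epsilon)^j\Big(\frac{M\epsilon}{2j}\Big)^j\Big(\frac\epsilon2\Big)^M\ge e^{-B},\qquad B=C_2(M,\gamma)\,m\log(N+1).$$

For $s\in[0,1]$, the map $t\mapsto(1-\epsilon)t+\epsilon s$ preserves order and retains at least the fraction $1-\epsilon$ of both $t$ and $1-t$. Thus, on $\mathcal U$,
$$b(y;m_k,\theta_i^\star)\ge(1-\epsilon)^{m_k}b(y;m_k,t_i),\qquad\ell_x(\theta_i^\star)\ge(1-\epsilon)^n\ell_x(t_i).$$
Including the weights and using $(1-\epsilon)^N\ge e^{-1}$, we obtain
$$f_{H'}\ge e^{-2}f_H,\qquad\int\ell_x\,dH'\ge e^{-1}\int\ell_x\,dH\qquad\text{on }\mathcal U.\tag{5}$$
Taking $H=G$ shows that $f_{\rm DP}\ge e^{-B-2}f_G$.

Let $A(H')=\sum_y\{f_{H'}(y)f_G(y)\}^{1/2}$. This is positive for almost every draw from the prior, and
$$A(H')=\prod_k\{1-h_k^2(H')/2\}\le\exp\Big\{-\tfrac12\sum_kh_k^2(H')\Big\}.$$
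Following the square-root likelihood method familiar from posterior consistency proofs (see Walker, 2004), set
$$W=\int A(H')^{-1}\{f_{H'}(Y)/f_G(Y)\}^{1/2}\,d\mathrm{DP}(H').$$
Then $\mathrm E_GW=1$, so $W\le1/\eta$ with probability at least $1-\eta$. This event does not depend on $H$ or $x$.

On this event, let $H\in\mathcal C(Y)$. By (5), $f_{H'}(Y)/f_G(Y)\ge(\alpha/2)e^{-B-4}$ throughout $\mathcal U$. Some $H'$ in $\mathcal U$ must therefore satisfy
$$A(H')^{-1}\le e^B\eta^{-1}(2e^{B+4}/\alpha)^{1/2}.$$
For this $H'$, we have $\sum_kh_k^2(H')\le3B+4+\log\{2/(\alpha\eta^2)\}\le L$. ∎

**Validity.** Summing the defining inequality gives $\Pr_G\{G\notin\mathcal C(Y)\}\le\alpha/2$. If $G\in\mathcal C(Y)$ and the test rejects, then $\int\ell_X\,dG\le\alpha/(2N_X)$. Under the null hypothesis, $\Pr(X=x)\le\int\ell_x\,dG$. There are $N_X$ outcomes, so this second event also has probability at most $\alpha/2$.

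**Optimality.** Fix $x$. We may assume that $\mathrm E_G\varphi(x,Y)>\eta$. We show that $\psi$ then rejects throughout the event in Lemma 1.

For $H\in\mathcal C(Y)$, take $H'$ from the lemma and put
$$H''=(1-s)G+sH',\qquad s=\frac{\eta^2}{4L}.$$
Convexity and (4) give $\mathrm{TV}(f_{H''},f_G)\le\eta/2$, so $\sum_yf_{H''}(y)\varphi(x,y)\ge\eta/2$. Apply the validity of $\varphi$ to $H''$ with $g(\theta)=\min(\theta,x_T/n_T)$, which attains the maximum defining $\ell_x$. This gives
$$\frac\alpha\Lambda\ge\frac\eta2\int\ell_x\,dH''\ge\frac{\eta s}{2e}\int\ell_x\,dH.$$
With $\Lambda=16eN_XL/\eta^3$, condition (2) follows. Hence $\mathrm E_G\psi(x,Y)\ge1-\eta$. ∎

### S4 Proof of Theorem 4

For a fixed $G$, the choice $H=(KG+G^+)/(K+1)$ gives $P_H\ge Q/c_K$. If $G$ is random, average this inequality over its prior. In both cases $V\le\log c_K$.

The next lemma is a Lipschitz form of the duality between information projections and e-values (Grünwald et al., 2024; Larsson et al., 2025). We use the resulting e-value as a weight on the significance level, as in Ignatiadis et al. (2024).

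**Lemma 2.** *For every $v<V$, there is a bounded Lipschitz function $F$ on $\mathbb R^{K+1}$ such that $\mathrm E_QF>v$ and $\mathrm E_{P_H}e^F\le1$ for all $H$. This also holds when $m_k=\infty$, meaning $Y_k=\theta_k$.*

*Proof.* Allow $H$ to be a distribution on $[-\infty,\infty]$, with $Y_k=\theta_k$ at the infinite points. The map $H\mapsto P_H$ is weakly continuous, so the set $\mathcal P$ of all mixtures $P_\Pi$ is compact and convex. Moving each $H$'s mass at infinity to zero only increases $P_H$ on $\mathbb R^{K+1}$. Hence $\mathrm{KL}(Q\|P)\ge V$ for every $P\in\mathcal P$.

On a compact metric space, the Donsker–Varadhan formula states that
$$\mathrm{KL}(Q\|P)=\sup_F\{\mathrm E_QF-\mathrm E_Pe^F+1\},$$
with the supremum over continuous $F$. By density, we may restrict to functions that are Lipschitz in arctangent coordinates. These are bounded and Lipschitz on $\mathbb R^{K+1}$.

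The expression in braces is continuous and concave in $F$, and continuous and affine on the compact convex set $\mathcal P$. Sion's minimax theorem allows the supremum and the infimum over $\mathcal P$ to be exchanged. Thus some $F$ satisfies $\mathrm E_QF-s+1>v$, where $s=\sup_{\mathcal P}\mathrm E_Pe^F$. Since $\log s\le s-1$, the function $F-\log s$ has the required properties. ∎

Write $z=z_\alpha$ and $d=(2In)^{1/2}$. Given the parameters, the statistics
$$S=\rho_CX_C+\rho_TX_T,\qquad Z=(n\rho_C\rho_T)^{1/2}(X_T-X_C)$$
are independent and normal, with variances $1/n$ and $1$. Under the alternative, their means are $\theta_0+\rho_T\Delta$ and $d$. For a fixed $v$, set $n=n_0-v/I$. Then
$$d-z=z_\beta-v/z+o(1/z).\tag{6}$$

**Attainment.** Let $v<V$, take $F$ from Lemma 2, and choose $0<\eta<\mathrm E_QF-v$. Reject when
$$Z+\{F(S,Y)-\eta\}/z>z.$$
For small $\alpha$, the left side increases with $X_T$, because $F$ is Lipschitz. It therefore suffices to check validity at $\theta_T=\theta_0$.

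Uniformly for bounded $t$, we have $1-\Phi(z-t/z)=\alpha e^t\{1+o(1)\}$. Also $S=\theta_0+n^{-1/2}\xi$ with an independent standard normal $\xi$, so $\mathrm Ee^{F(S,Y)}\le1+o(1)$ uniformly in $H$. The type I error rate is thus at most $\alpha e^{-\eta}\{1+o(1)\}$, which is below $\alpha$ for small $\alpha$.

By (6), the power is
$$1-\beta+\Phi'(z_\beta)\frac{\mathrm E_QF-\eta-v}z+o(1/z),$$
which eventually exceeds $1-\beta$. Hence $n^*\le n_0-v/I$ for small $\alpha$.

**Impossibility.** Let $v>V$ and choose $\Pi$ with $\mathrm{KL}(Q\|P_\Pi)<v$. A valid test has size at most $\alpha$ under the null mixture with $H\sim\Pi$ and $\theta_T=\theta_0$.

Reveal the conditional mean of $S$ to the test. This can only help, since $S$ is obtained by adding the same noise under both hypotheses. The problem becomes that of testing $\mathrm N(0,1)\otimes P_\Pi$ against $\mathrm N(d,1)\otimes Q$. Its log-likelihood ratio is $dZ-d^2/2+R$, where $R=\log(dQ/dP_\Pi)$ is $Q$-integrable.

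Put $\lambda=e^{dz-d^2/2}$, and let $E$ be an independent standard exponential variable. The Neyman–Pearson inequality bounds the power by
$$\lambda\alpha+\mathrm E\big(1-e^{-d(Z-z)-R}\big)_+=\lambda\alpha+\mathrm E\,\Phi\Big(d-z+\frac{R-E}d\Big),$$
with expectations under the alternative. With $R$ replaced by zero, this equals $\Phi(d-z)$, since the ordinary $z$-test then attains equality.

The two integrands differ by at most $|R|/d$. Dominated convergence and (6) therefore bound the power by
$$1-\beta+\Phi'(z_\beta)\frac{\mathrm{KL}(Q\|P_\Pi)-v}z+o(1/z),$$
which is eventually below $1-\beta$. A smaller trial can be simulated by adding noise, so it cannot do better. This proves the limit.

**Part 1.** First take all $m_k=\infty$. Choose a set $A$ with $G(A)=1$ and $G^+(A)=0$. The set $A^c\times A^K$ has $Q$-probability one. Its $P_H$-probability is $\{1-H(A)\}H(A)^K\le1/c_K$. Thus $V=\log c_K$.

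For $v<\log c_K$, take $F$ from Lemma 2 for this noiseless model. As $\min_km_k\to\infty$, its Lipschitz property gives $\sup_H\mathrm E_{P_H}e^F\le1+o(1)$ and $\liminf\mathrm E_QF>v$. The conclusion follows from
$$\mathrm{KL}(Q\|P)\ge\mathrm E_QF-\log\mathrm E_Pe^F.\tag{7}$$

**Part 2.** Taking $\Pi=\delta_G$ gives $V\le\mathrm{KL}(G^+\|G)$. Conversely, let $F_0$ be bounded and continuous with $\int e^{F_0}dG=1$. Set $F=F_0(\theta_0)$ if the empirical distribution function of $Y$ is uniformly within $K^{-1/4}$ of its marginal distribution function under $G$. Otherwise set $F=\inf F_0\le0$.

If the marginal distribution functions under $H$ and $G$ differ by more than $2K^{-1/4}$, the Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathrm E_{P_H}e^F\le1+o(1)$ uniformly. Any sequence of the remaining $H$ converges weakly to $G$, because the normal characteristic function has no zeros. For these $H$, we have $\mathrm E_{P_H}e^F\le\int e^{F_0}dH=1+o(1)$, again uniformly.

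Since $\mathrm E_QF\to\int F_0\,dG^+$, (7) gives $\liminf V\ge\int F_0\,dG^+$. The supremum over $F_0$ is $\mathrm{KL}(G^+\|G)$. ∎

### S5 Proof of Theorem 5

Write $f=f_{G,1}$ and $h=h_1$. We use the standard bounds
$$\frac{e^{-mD(y/m\|\theta)}}{m+1}\le b(y;m,\theta)\le e^{-mD(y/m\|\theta)}.\tag{8}$$
They imply $f(y)=\exp\{-mD_G(y/m)+o(a)\}$ uniformly in $y$.

**Step 1: mass that can be concealed.** For $u\in(0,1)$ and $t>c(u)$, we construct $H$ with
$$H(\{u\})\ge e^{-ta}\ \text{ for large }a,\qquad\mathrm{TV}(f_H,f_G)\to0.\tag{9}$$
If $u$ is an atom, take $H=G$.

Suppose that $m<2r$. The map from $r$ weights and $r$ atoms to the moments of orders $0,\dots,2r-1$ has a nonsingular Jacobian at $G$, namely a confluent Vandermonde matrix with rescaled columns. By the inverse function theorem, for a small fixed $\epsilon>0$ these moments of $G-\epsilon\delta_u$ belong to a positive measure on $(0,1)$. Adding $\epsilon\delta_u$ to that measure gives $H$ with $f_H=f_G$.

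In the remaining cases, take $H=(1-\epsilon)G+\epsilon\delta_u$ with $\epsilon=e^{-ta}$. If $\mu=\infty$, the total variation distance is at most $K\epsilon\to0$. If $\mu<\infty$, the inequality $(\sqrt{v+w}-\sqrt v)^2\le\min(w,w^2/v)$ gives
$$h^2(H)\le C\epsilon^2+C\sum_y\min\Big\{\epsilon\,b(y;m,u),\ \frac{\epsilon^2b(y;m,u)^2}{f(y)}\Big\}.$$
By (3) and (8), $K$ times each summand is at most $\exp[a\{c(u)-t\}+o(a)]$, uniformly in $y$. There are $e^{o(a)}$ summands. Taking $s=u$ in (3) shows that $c(u)\ge\kappa/2$, so $K\epsilon^2\to0$ as well. Now (4) proves (9).

**Step 2: impossibility.** If $\nu<\nu^*$, choose $u$, $t>c(u)$, and $\zeta>0$ with $\nu J(u)+t+\zeta<1$. Take $H$ from Step 1, and let $P_{\theta,\theta'}$ be the law of $X$ at fixed rates. Validity with $g(\theta)=\min(\theta,q)$ gives
$$\sum_xP_{u,\min(u,q)}(x)\,\mathrm E_H\varphi(x,Y)\le e^{(t-1)a}.$$
By the law of large numbers, the likelihood ratio of $P_{p,q}$ to $P_{u,\min(u,q)}$ is at most $e^{a\{\nu J(u)+\zeta\}}$ with $P_{p,q}$-probability tending to one. Together with (9), this bounds the power under $G$ by
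$$o(1)+e^{a\{\nu J(u)+\zeta+t-1\}}\to0.$$

**Step 3: mass that cannot be concealed.** Apply Lemma 1 with $\eta=1/a$, so that $L=e^{o(a)}$. Let $\mathcal H=\{H:h^2(H)\le L/K\}$. We claim that, for every $u\in(0,1)$ and $\zeta>0$, some fixed neighborhood $O$ of $u$ satisfies
$$\sup_{H\in\mathcal H}H(O)\le e^{-a\{c(u)-\zeta\}}\qquad\text{for large }a.\tag{10}$$
This is immediate if $c(u)=0$. We may therefore assume that $m\ge2r$ and that $u$ is not an atom.

Let $B$ be a union of disjoint closed intervals centered at the atoms, contained in $(0,1)$ and excluding $u$. Constants below depend only on $G$ and $B$. On $B$, the first two derivatives of $\log b(y;m,\theta)$ are $O(m)$. Moreover, $b(y;m,p_i)\le Cf(y)$. Using $e^v\ge1+v$, we obtain on the interval around $p_i$
$$b(y;m,\theta)\ge b(y;m,p_i)+\partial_\theta b(y;m,p_i)(\theta-p_i)-Cmf(y)(\theta-p_i)^2.$$

Let $\Psi_y$ be the polynomial of degree at most $2r-1$ that matches $b(y;m,\cdot)$ and its derivative at every atom. Its coefficients are $O(mf(y))$. For a sufficiently large $C'$,
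$$b(y;m,\theta)\mathbf 1_B(\theta)\ge\Psi_y(\theta)-C'mf(y)\prod_{i=1}^r(\theta-p_i)^2\qquad(0\le\theta\le1).\tag{11}$$
On $B$, this follows from the preceding bound and Taylor's theorem for $\Psi_y$. Off $B$, the product is bounded away from zero, so the right side is nonpositive.

The right side of (11) has degree at most $2r\le m$, coefficients $O(mf(y))$, and $G$-integral $f(y)$. For $j\le m$, the moment $\int\theta^jdH$ is the expectation of $\binom{Y_1}j/\binom mj\in[0,1]$. It therefore differs from the corresponding moment of $G$ by at most $h=h(H)$. Integrating (11) gives
$$\int_Bb(y;m,\theta)\,dH\ge f(y)-Cmhf(y).$$
Since $f_{H,1}(y)\le f(y)+2hf(y)^{1/2}+h^2$, we conclude that
$$\int_{B^c}b(y;m,\theta)\,dH\le Cmh\,f(y)^{1/2}+h^2.\tag{12}$$
On $\mathcal H$, we have $h\le e^{-\kappa a/2+o(a)}$.

If $\mu<\infty$, let $s$ attain the maximum in (3) and put $y=\lfloor ms\rfloor$. The right side of (12) is at most
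$$\exp\Big[-a\min\Big\{\kappa,\frac{\kappa+\mu D_G(s)}2\Big\}+o(a)\Big].$$
On a sufficiently small neighborhood $O\subset B^c$ of $u$, (8) gives $b(y;m,\theta)\ge\exp[-a\{\mu D(s\|u)+\zeta/2\}]$ for large $a$. Both estimates use $y/m\to s$ when $\mu>0$, and $m=o(a)$ when $\mu=0$. They prove (10).

If $\mu=\infty$, let $w$ be the smallest radius of the intervals in $B$. Sum (12) over those $y$ for which $y/m$ is at distance at least $w/2$ from every atom. These $y$ have total binomial probability at least $1/2$ for all $\theta\notin B$ and large $m$. Pinsker's inequality gives $f(y)\le e^{-mw^2/2}$ for each of them. Hence $H(B^c)\le e^{-\kappa a+o(a)}$, which again proves (10).

**Step 4: attainment.** Let $\nu>\nu^*$ and put $4\zeta=\min\{1,(\nu-\nu^*)I\}$. Then
$$\nu J(u)+c(u)\ge1+4\zeta\qquad(0<u<1).$$
With probability tending to one, the current sample proportions are within $n^{-1/4}$ of $p$ and $q$. Consider only such outcomes $x$.

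By (8), each $u\in(0,1)$ has a neighborhood on which $\ell_x\le e^{-a\{\nu J(u)-\zeta\}}$ for large $a$. Shrink it so that (10) also holds. Its contribution to $\int\ell_x\,dH$ is then at most $e^{-(1+2\zeta)a}$, uniformly on $\mathcal H$. On sufficiently small neighborhoods of $0$ and $1$, the control-arm factor alone gives $\ell_x\le e^{-2a}$.

Finitely many of these neighborhoods cover $[0,1]$, so
$$\sup_{H\in\mathcal H}\int\ell_x\,dH=O\big(e^{-(1+2\zeta)a}\big).$$
By Lemma 1, the same bound holds over $\mathcal C(Y)$ with probability at least $1-1/a$. Since $N_X=e^{o(a)}$, condition (2) holds with probability tending to one. ∎

## References

- Baeten, D., et al. (2013). Anti-interleukin-17A monoclonal antibody secukinumab in treatment of ankylosing spondylitis. *The Lancet*.
- Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *JASA*.
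- Best, N., et al. (2025). Beyond the classical type I error: Bayesian metrics for Bayesian designs using informative priors. *Statistics in Biopharmaceutical Research*.
- Cai, T. T. and Wu, Y. (2014). Optimal detection of sparse mixtures against a given null distribution. *IEEE Transactions on Information Theory*.
- Dobriban, E. and Yu, M. (2023). SymmPI: Predictive inference for data with group symmetries. arXiv:2312.16160.
- Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Annals of Statistics*.
- Dunn, R., Wasserman, L. and Ramdas, A. (2023). Distribution-free prediction sets for two-layer hierarchical models. *JASA*.
- Fontana, S. and Held, L. (2026). Sample size calculation for Bayesian clinical trials borrowing historical controls. arXiv:2612.26917.
- Grünwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. *JRSS B*.
- Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Annals of Mathematical Statistics*.
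- Hupf, B., et al. (2021). Bayesian semiparametric meta-analytic-predictive prior for historical control borrowing in clinical trials. *Statistics in Medicine*.
- Ignatiadis, N. and Ma, L. (2025). Partially Bayes p-values for large-scale inference. arXiv:2512.08847.
- Ignatiadis, N., Wang, R. and Ramdas, A. (2024). E-values as unnormalized weights in multiple testing. *Biometrika*.
- Ingster, Y. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. *Mathematical Methods of Statistics*.
- Kopp-Schneider, A., Calderazzo, S. and Wiesenfarth, M. (2020). Power gains by using external information in clinical trials are typically not possible when requiring strict type I error control. *Biometrical Journal*.
- Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. *Annals of Statistics*.
- Lee, Y., Barber, R. F. and Willett, R. (2023). Distribution-free inference with hierarchical data. arXiv:2306.06342.
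- Neuenschwander, B., et al. (2010). Summarizing historical information on controls in clinical trials. *Clinical Trials*.
- Ohigashi, T., Maruo, K., Sozu, T. and Gosho, M. (2024). Nonparametric Bayesian approach for dynamic borrowing of historical control data. arXiv:2411.11675.
- Pocock, S. J. (1976). The combination of randomized and historical controls in clinical trials. *Journal of Chronic Diseases*.
- Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. *Annals of Mathematical Statistics*.
- Schmidli, H., et al. (2014). Robust meta-analytic-predictive priors in clinical trials with historical control information. *Biometrics*.
- Tocher, K. D. (1950). Extension of the Neyman–Pearson theory of tests to discontinuous variates. *Biometrika*.
- Vovk, V. (2025). Inductive randomness predictors: beyond conformal. arXiv:2503.02803.
- Walker, S. (2004). New approaches to Bayesian consistency. *Annals of Statistics*.
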